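\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lm}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title{A Sharp Solvability Threshold for the Relativistic\\ Chern--Simons--Higgs Vortex Equations of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that the non-Abelian relativistic Chern--Simons--Higgs vortex equations have no doubly periodic solution when the coupling $\lm$ is at most an explicit algebraic quantity $\lm_*$, and that this bound is asymptotically sharp for $SU(N)$ as $N\to\infty$. For all vortex numbers that do not concentrate at the ends of the Dynkin diagram, and all well distributed vortex points, solutions exist whenever $\lm\ge(1+o(1))\lm_*$. When each component carries $m$ vortices, the threshold is $16\pi m/|\Omega|$.
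\end{abstract}

\section{Introduction}

Let $K=(K_{ij})$ be the Cartan matrix of a simple Lie algebra of rank $n$, and let $\Omega$ be a doubly periodic domain, regarded as a flat torus. Vortex condensates in the non-Abelian extension \cite{D} of the self-dual Chern--Simons--Higgs theory \cite{HKP,JW} are governed by
\begin{equation}\label{sys}
\Delta u_i=\lm\sum_{j=1}^nK_{ij}\re^{u_j}\Big(\sum_{k=1}^nK_{jk}\re^{u_k}-1\Big)+4\pi\sum_{j=1}^{N_i}\delta_{p_{ij}},\quad i=1,\dots,n.
\end{equation}
Here $\lm>0$ is the coupling constant and $p_{ij}\in\Omega$ are the vortex points. (Our $K$ is the transpose of that in \cite{HY,HLY}.) The basic question is for which $\lm$ a solution exists.

For the Abelian Higgs model the corresponding question is answered by one explicit inequality, the Bradlow bound \cite{Br,WY}. Chern--Simons vortices have no known counterpart. When $n=1$, Caffarelli and Yang \cite{CY} used the maximum principle to obtain a critical coupling, at which a solution also exists \cite{T}, but its value is not explicit. For systems, existence was proved by Nolasco and Tarantello \cite{NT} for $SU(3)$, by Han and Tarantello \cite{HT1} in rank two, by Han and Yang \cite{HY} for $SU(N)$, and by Han, Lin and Yang \cite{HLY} for all simple Lie algebras. A second solution in ranks $3,4,5$ was found in \cite{HT2}. Each of these theorems requires $\lm$ to exceed an unspecified large constant. In the opposite direction, it is shown in \cite{HY} that for $SU(n+1)$ there is no solution if
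\begin{equation}\label{l0}
\lm\le\lm_0\equiv\frac{16\pi}{|\Omega|}\frac{\sum_{i,j}(K^{-1})_{ij}N_j}{\sum_{i,j}(K^{-1})_{ij}}.
\end{equation}
These works leave the gap between the two conditions open. Indeed, it is suggested in \cite{HLY} that, without a maximum principle, existence for large $\lm$ may be all that can be expected.

The purpose of this paper is to close the gap asymptotically for $SU(n+1)$ of large rank. We replace $\lm_0$ by a number $\lm_*\ge\lm_0$ that gives a necessary condition for every simple Lie algebra. We then prove that $\lm\ge(1+\vep)\lm_*$ is sufficient for well distributed vortices once $n$ is large, however large the vortex numbers are. To our knowledge this is the first asymptotically sharp Bradlow-type bound for \eqref{sys}.

The reason for the result is that in large rank one vortex disturbs the condensate only slightly, so that many vortices act as a uniform source. Following \cite{CY,NT,HY}, we minimize under inequality constraints and show that the minimizer is interior. Our constraints and estimates are different, because they must work near the threshold and be uniform in the rank and the vortex numbers. Uniformity in the vortex numbers comes from a local comparison argument based on a gradient flow that increases neither the Dirichlet energy nor the potential.

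The theorems are stated in the next section and proved in Section 3. Section 4 contains some remarks on what remains open.

\section{Existence theorems}

Products, quotients, functions and inequalities of vectors are taken componentwise, and a dot denotes the scalar product. Let $\one=(1,\dots,1)^\tau$ and $N=(N_1,\dots,N_n)^\tau\neq0$. All entries of $K^{-1}$ are positive \cite{LT}. Put
\begin{equation}
R=K^{-1}\one,\quad \sigma=K^{-1}N,\quad b=\frac{4\pi\sigma}{\lm|\Omega|},\quad F(t)=t\,(\one-Kt),
\end{equation}
and define
\begin{equation}\label{lstar}
\lm_*=\frac{4\pi}{|\Omega|}\ \min_{t>0,\ Kt<\one}\ \max_{1\le i\le n}\frac{\sigma_i}{F_i(t)}.
\end{equation}

\begin{theorem}\label{th1}
For any simple Lie algebra and any vortex points, the following hold.

{\rm (i)} (Necessary condition) If $\lm\le\lm_*$, then \eqref{sys} has no solution.

{\rm (ii)} (Upper bound) If $\lm>\lm_*$, the algebraic system $F(T)=b$ has a largest positive solution $T$. Every solution of \eqref{sys} satisfies $\int_\Omega\re^{2u_i}\ud x\le T_i^2|\Omega|$ for all $i$.

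{\rm (iii)} (Comparison) For $SU(n+1)$ we have $\lm_*\ge\lm_0$, with equality if and only if $N_1=\dots=N_n$.
\end{theorem}

We now specialize to $SU(n+1)$. Then $K$ is the tridiagonal matrix with entries $-1,2,-1$, we have $R_i=i(n+1-i)/2$, and $K$ has the orthonormal eigenvectors
\[
s_k(i)=\sqrt{\tfrac2{n+1}}\,\sin\tfrac{\pi ki}{n+1},\quad k=1,\dots,n.
\]
Fix a period parallelogram of $\Omega$, and set
\begin{equation}
\cN=\sum_{i=1}^nN_i,\quad q=\Big\lceil\sqrt{\cN/n}\,\Big\rceil,\quad \nu=\frac{\cN}{nq^2},\quad \alpha=\frac1{400}.
\end{equation}
Thus $1/n\le\nu\le1$, and $\nu\ge1/4$ if $q\ge2$. Cut the parallelogram into $q^2$ congruent half-open parallelograms, called cells. Choose the unit of length so that each cell has area $1$; this does not change $\lm/\lm_*$. Let
\[
\mu_i=\sum_{j=1}^{N_i}\delta_{p_{ij}}-\frac{N_i}{|\Omega|}\,\ud x .
\]
We call the vortex points \emph{well distributed} if each cell $D$ contains at most $2n$ of them and
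\begin{equation}\label{wd}
\Big|\sum_{i=1}^ns_k(i)\int_D\re^{-\ri\xi\cdot x}\,\ud\mu_i\Big|\le n^\alpha\sqrt\nu\quad\text{for }1\le k\le n,\ \xi\in\mathbb R^2,\ |\xi|\le n^6 .
\end{equation}
Up to the factor $n^\alpha$, this is the cancellation shown by random points. Our main result is the following.

\begin{theorem}\label{th2}
Fix $\Omega$, $\vep>0$ and $c_0>0$. There are $n_0,c,C>0$ such that the following hold for $SU(n+1)$ with $n\ge n_0$ and for all vortex numbers satisfying
\begin{equation}\label{bulk}
\sum_{i=1}^ni(n+1-i)N_i\ge c_0n^2\cN .
\end{equation}

{\rm (i)} (Admissible configurations) Well distributed configurations exist. Independent uniformly random points are well distributed with probability at least $1-\cN\re^{-cn^\alpha}$. If $8\cN\le n^{2\alpha}$, every configuration is well distributed.

{\rm (ii)} (Sufficient condition) If the vortex points are well distributed, then \eqref{sys} has a solution for every $\lm\ge(1+\vep)\lm_*$.

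{\rm (iii)} (Asymptotic behavior) This solution satisfies
\[
\frac1{|\Omega|}\int_\Omega\Big(\frac{\re^{u_i}}{T_i}-1\Big)^2\ud x\le Cn^{-\alpha},\quad i=1,\dots,n.
\]
\end{theorem}

Condition \eqref{bulk} says that a fixed proportion of the vortices belong to nodes whose distance from the ends of the Dynkin diagram is comparable to $n$. It holds, for instance, if $\max N_i/\min N_i$ is bounded.

For equal vortex numbers, it was observed in \cite{HY} that $\lm_0$ coincides with the Abelian bound of \cite{CY}. That value turns out to be the true threshold in large rank, and it can be approached only by spreading the vortices.

\begin{theorem}\label{th3}
Let the group be $SU(n+1)$ and let $N_1=\dots=N_n=m$.

{\rm (i)} (Explicit threshold) Theorem \ref{th2} holds with $n_0$ independent of $m$, and
\[
\lm_*=\frac{16\pi m}{|\Omega|},\qquad T=\frac12\Big(1+\sqrt{1-\lm_*/\lm}\,\Big)R .
\]

{\rm (ii)} (Necessity of equidistribution) Fix $m$ and $\Omega$. Suppose that \eqref{sys} has solutions along a sequence with $n\to\infty$ and $\lm\to16\pi m/|\Omega|$. Then the measures $\frac1{nm}\sum_{i,j}\delta_{(i/(n+1),\,p_{ij})}$ converge weakly to the normalized Lebesgue measure on $[0,1]\times\Omega$.
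\end{theorem}

\section{Proof of theorems}

We first prove the necessary condition and study the algebraic solution $T$. We then construct well distributed configurations and a background field, and minimize the action under one constraint in each cell. Next we show that no constraint is active. The last subsection treats equal vortex numbers.

\subsection{Necessary condition and the algebraic system}

With $U=\re^u$, the system reads $\Delta u=\lm K(b-F(U))+4\pi\mu$.

If $t>0$ and $F(t)>0$, then $Kt<\one$, so $t<R$. Since also $F(R/2)=R/4$, the minimum in \eqref{lstar} is attained at some $t^*$. The map $M(t)=K^{-1}(\one-b/t)$ is increasing on positive vectors, and $F(t)\ge b$ implies $t\le M(t)$.

Let $u$ be a solution, and set $t_i=(|\Omega|^{-1}\int_\Omega U_i^2\,\ud x)^{1/2}$. Integration gives $|\Omega|^{-1}\int_\Omega F(U)\,\ud x=b$. The off-diagonal entries of $K$ are nonpositive, so the Schwarz inequality yields $F(t)\ge b$. (The Schwarz inequality is used in a similar way in \cite{HY,HLY} to bound solutions of the constraint equations.) The inequality is strict in any component with $N_i>0$, because $U_i$ is then nonconstant. Hence
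\[
t'\equiv M(t)=t+K^{-1}\big((F(t)-b)/t\big)>t,\qquad Kt'=\one-b/t<\one-b/t'.
\]
Thus $F(t')>b$, which means $\lm>\lm_*$. This proves Theorem \ref{th1}(i).

Let $\vartheta=\lm_*/\lm<1$, so that $F(t^*)\ge b/\vartheta$. The iterates $M^j(R)$ decrease and dominate every positive $t$ with $F(t)\ge b$. Their limit $T$ solves $F(T)=b$, and part (ii) follows. This monotone iteration is well known for the power flow equations of direct current networks, which have the same form \cite{JDS}. Moreover,
\begin{equation}\label{Tlow}
R\ge T=R-K^{-1}(b/T)\ge R-K^{-1}(b/t^*)\ge(1-\vartheta)R+\vartheta t^* .
\end{equation}

For $SU(n+1)$ we have $\one\cdot\sigma=R\cdot N$ and
\begin{equation}\label{sumF}
\one\cdot F(t)=\tfrac14\,\one\cdot R-(t-\tfrac12R)\cdot K(t-\tfrac12R).
\end{equation}
Summing the inequalities $F_i(t^*)\ge4\pi\sigma_i/(\lm_*|\Omega|)$ gives $\lm_*\ge\lm_0$. Equality forces $t^*=R/2$ and $\sigma$ proportional to $R$, that is, equal vortex numbers. Conversely, for equal vortex numbers $t=R/2$ gives $\lm_*\le\lm_0$. Theorem \ref{th1} is proved.

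\subsection{Stability of the algebraic solution}

Until Subsection 3.7 we assume the hypotheses of Theorem \ref{th2}, with $\lm\ge(1+\vep)\lm_*$ and $n$ large. The symbols $\lesssim$ and $\asymp$, and the letters $c$ and $C$, refer to constants that depend only on $\vep$, $c_0$ and the shape of the cells.

Vectors are extended by $y_0=y_{n+1}=0$. Besides the Euclidean norm $|y|$ and the maximum norm $|y|_\infty$, we use
\[
|y|_K^2=y\cdot Ky=\sum_{i=0}^n(y_{i+1}-y_i)^2,\qquad |y|_*^2=y\cdot K^{-1}y,
\]
\[
\|y\|^2=n^2|y|^2+\sum_{i=1}^{n-1}R_i^2(y_{i+1}-y_i)^2 .
\]
The $k$th eigenvalue of $K$ is $\asymp k^2/n^2$, and $|y|_*\le n|y|\le\|y\|$. If $\Theta$ is a Lipschitz function with $\Theta(0)=0$, then $\|\Theta(y)\|\le\mathrm{Lip}(\Theta)\|y\|$.

From $(K^{-1})_{ij}=i(n+1-j)/(n+1)$ for $i\le j$, we obtain
\begin{equation}\label{Kinv}
\frac{4R_iR_j}{(n+1)^3}\le(K^{-1})_{ij}\le\frac{2R_i}{n+1},\qquad|(K^{-1})_{i+1,j}-(K^{-1})_{ij}|\le1 .
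\end{equation}
Together with \eqref{bulk} and $\lm\ge\lm_0$, this gives
\begin{equation}\label{best}
\lm\gtrsim\nu,\qquad b_i\asymp\frac\nu\lm R_i,\qquad|b_{i+1}-b_i|\lesssim\frac\nu\lm\,n .
\end{equation}
Define a quadratic form $Q$ and a symmetric matrix $L$ by
\[
Q(y)=|Ty|_K^2,\qquad Ly=T\,K(Ty)-by .
\]

\begin{lemma}\label{lem1}
We have $b\cdot y^2\le\vartheta Q(y)$, and
\[
y\cdot Ly\asymp Q(y)\asymp|Ry|_K^2\asymp\|y\|^2,\qquad|by|_K\lesssim\frac\nu\lm\|y\| .
\]
\end{lemma}

\noindent{\bf Proof.} By \eqref{Tlow}, the vector $v=T-t^*$ is positive, and
\[
Kv\ge\frac b{\vartheta t^*}-\frac bT\ge\frac b\vartheta\Big(\frac1{t^*}-\frac1T\Big)\ge\frac{bv}{\vartheta T^2}.
\]
For any vector $x$,
\[
|x|_K^2-\sum_{i=1}^n\frac{(Kv)_i}{v_i}x_i^2=\sum_{i=1}^{n-1}v_iv_{i+1}\Big(\frac{x_{i+1}}{v_{i+1}}-\frac{x_i}{v_i}\Big)^2\ge0 .
\]
Taking $x=Ty$ proves the first claim, and hence $y\cdot Ly\asymp Q(y)$.

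By \eqref{Tlow} and \eqref{best}, $T\asymp R$ and $|KT|_\infty\lesssim1$, so $|T_{i+1}-T_i|\lesssim n$. The discrete product rule now gives $Q(y)\lesssim\|y\|^2$, and likewise the bound for $|by|_K$. Hardy's inequality
\[
\sum_i\frac{x_i^2}{\min\{i,n+1-i\}^2}\le8|x|_K^2
\]
gives $n^2|y|^2\lesssim Q(y)$. The product rule then gives $\|y\|^2\lesssim Q(y)$. The same argument applies with $R$ in place of $T$. $\square$

\subsection{Well distributed configurations}

We prove Theorem \ref{th2}(i). If $8\cN\le n^{2\alpha}$, then $q=1$, and the left side of \eqref{wd} is at most $2\cN\sqrt{2/n}=\sqrt{8\cN\nu}\le n^\alpha\sqrt\nu$.

For random points, a given cell contains more than $2n$ of them with probability at most $\re^{-cn}$. The sum in \eqref{wd} consists of independent centered terms of size $\lesssim n^{-1/2}$ and total variance $\lesssim\nu$. Since $n\nu\ge1$, Bernstein's inequality shows that its modulus exceeds $\frac14n^\alpha\sqrt\nu$ with probability at most $4\re^{-cn^\alpha}$. When the cell has at most $2n$ points, the modulus is $Cn$-Lipschitz in $\xi$, so it suffices to test polynomially many pairs $(k,\xi)$. A union bound over the $q^2\le\cN$ cells gives the stated probability. It also gives existence when $q=1$.

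Let $q\ge2$, and order the cells cyclically. Give each cell $\lfloor N_i/q^2\rfloor$ vortices of type $i$. Assign the remaining ones to consecutive cells, one each, starting from a uniformly random cell chosen independently for each $i$. Let $N_{i,D}$ be the resulting numbers, so that $\sum_iN_{i,D}\le2n$.

As $D$ runs through the cells, the vector $(N_{i,D})_i$ changes only at the endpoints of these $n$ cyclic intervals. Condition on one interval and let $D$ be a cell at one of its endpoints. For the other indices $i$, the variables $N_{i,D}-N_i/q^2$ are independent, centered and bounded by $1$. Hoeffding's inequality and a union bound over at most $2n^2$ events give an assignment for which
\[
\Big|\sum_is_k(i)\big(N_{i,D}-N_i/q^2\big)\Big|\le\tfrac14n^\alpha\sqrt\nu\quad\text{for all }k,D .
\]
Now place the points assigned to a cell independently and uniformly in it. By the preceding use of Bernstein's inequality, \eqref{wd} holds in that cell with positive probability. Making such a choice separately in each cell completes the proof.

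\subsection{Background field and variational structure}

Let the points be well distributed, and put
\[
\rho=n^{-5},\qquad\eta=n^{74\alpha-1/2},\qquad\Lambda=n^{2-2\alpha}\ln n .
\]
Let $\mathcal O$ be the union of the discs of radius $\rho$ about the vortex points. Then $|\mathcal O\cap D|\lesssim n^{-9}$ for each cell $D$. Define $w_i(x)=\sum_jW(x-p_{ij})$, where
\[
W(x)=\ln\frac{|x|^2}{\rho^2}+1-\frac{|x|^2}{\rho^2}\quad\text{for }|x|<\rho,\qquad W=0\quad\text{otherwise}.
\]
Then $w\le0$, $w$ is supported in $\overline{\mathcal O}$, and $\sum_i\int_D|w_i|\,\ud x\lesssim n^{-9}$. Moreover $\Delta w=4\pi\mu-f$, where $f$ is the average of $4\pi\mu$ over discs of radius $\rho$.

\begin{lemma}\label{lem2}
There are continuous $\mathbb R^n$-valued functions $g,g^\perp,h\in W^{2,2}(\Omega)$ such that, with $\varphi=Lh$, $H=h+g$ and $z^*=w+H$,
\begin{gather}
\Delta z^*=4\pi\mu+\lm K\varphi-\Delta g^\perp,\label{bg1}\\
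|\varphi_i|\le\eta b_i,\qquad|h_i|+|g_i|\le\eta,\qquad R_i|H_{i+1}-H_i|\le\eta n,\label{bg2}\\
\int_D\big(\lm^{-1}|\nabla g^\perp|_*^2+\|g\|^2+\eta\|h\|^2\big)\,\ud x\lesssim\Lambda\quad\text{for each cell }D.\label{bg3}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} Write $a=n^\alpha\sqrt\nu$, and let a superscript $k$ denote the coefficient of $s_k$. Lift $\mu$ periodically to $\mathbb R^2$, and let $f_D$ be the part of $f$ that comes from the restriction of $\mu$ to one cell $D$. For $|\xi|\le n^6$ we use \eqref{wd}. For larger $\xi$ we use that $\mu^k|_D$ has total variation $\lesssim\sqrt n\,\nu$, and that averaging contributes a factor $C/(\rho|\xi|)$. This gives
\begin{equation}\label{fhat}
|\widehat{f_D^k}(\xi)|\lesssim a\min\{1,n^6/|\xi|\}.
\end{equation}

We split $f=\Delta\tilde u+\tilde f$ as follows. If $\nu>n^{-16\alpha}$, let $\Xi=n^{8\alpha}$ and $G(x)=\frac1{2\pi}\chi_0(\Xi x)\ln|\Xi x|$, where $\chi_0\in C_c^\infty(B_1)$ equals $1$ near $0$. Then
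\[
\Delta G=\delta_0-\Xi^2\beta(\Xi x)\ \text{ with }\beta\in C_c^\infty(B_1),\qquad|\hat G(\xi)|\lesssim(\Xi^2+|\xi|^2)^{-1}.
\]
Set $\tilde u=G*f$ and $\tilde f=\Xi^2\beta(\Xi\,\cdot)*f$. Only boundedly many cells contribute to these functions on a given cell. If $\nu\le n^{-16\alpha}$, then $q=1$; in this case we set $\Xi=1$, $\tilde f=0$, and $\tilde u=\Delta^{-1}f$ with mean zero. In both cases \eqref{fhat} yields
\begin{equation}\label{uest}
\begin{gathered}
|\tilde u^k|\lesssim a\ln n,\qquad\int_D|\nabla\tilde u^k|^2\ud x\lesssim a^2\ln n,\qquad\int_D|\tilde u^k|^2\ud x\lesssim\frac{a^2}{\Xi^2},\\
|\nabla^j\tilde f^k|\lesssim a\,\Xi^{2+j},\quad 0\le j\le4 .
\end{gathered}
\end{equation}

Let $J=\lceil n^{4\alpha}\rceil$, $g=\sum_{k\le J}\tilde u^ks_k$ and $g^\perp=\tilde u-g$. Since $\lm\gtrsim\nu$ and $\|g\|\lesssim nJ|g|$,
\[
\frac1\lm\int_D|\nabla g^\perp|_*^2\,\ud x\lesssim\frac{n^2a^2\ln n}{\nu J}\lesssim\Lambda,\qquad\int_D\|g\|^2\ud x\lesssim\frac{n^2J^3a^2}{\Xi^2}\lesssim\Lambda .
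\]
Also $|g_i|\lesssim n^{-1/2}Ja\ln n$ and $|g_{i+1}-g_i|\lesssim n^{-3/2}J^2a\ln n$, which are well within the bounds required in \eqref{bg2}.

Let $h$ be the unique solution of the coercive linear system
\begin{equation}\label{heq}
\Delta h-\lm KLh=\tilde f .
\end{equation}
Then \eqref{bg1} holds. If $\tilde f=0$, then $h=0$ and we are done, so assume $\nu>n^{-16\alpha}$.

Test \eqref{heq} with $\lm^{-1}\omega K^{-1}h$. Here $\omega=1$ if $q=1$. If $q\ge2$, then $\lm\gtrsim1$, and we take $\omega=\exp(-\gamma\,\mathrm{dist}(x,x_0))$ with $x_0$ arbitrary and $\gamma>0$ a small constant. Since $h\cdot Lh\gtrsim\|h\|^2\ge|h|_*^2$, the term containing $\nabla\omega$ is absorbed, and
\[
\int_\Omega\omega\|h\|^2\ud x\lesssim\lm^{-2}\sup|\tilde f|_*^2 .
\]
The same holds for the derivatives of $h$. By \eqref{uest}, $|\nabla^j\tilde f|_*\lesssim na\Xi^{2+j}$. The Sobolev inequality therefore gives
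\begin{equation}\label{hsup}
\sup_\Omega\big(\|h\|+\|\Delta h\|\big)\lesssim\lm^{-1}na\,\Xi^6\lesssim n^{1+57\alpha}.
\end{equation}
Thus $\eta\|h\|^2\lesssim n^{3/2+188\alpha}\le\Lambda$, which completes \eqref{bg3}.

By \eqref{Kinv} and \eqref{hsup}, $|(K^{-1}\Delta h)_i|\lesssim R_in^{57\alpha-1/2}$. Since $|s_k(i)|\lesssim kR_in^{-5/2}$, we also have $|(K^{-1}\tilde f)_i|\lesssim R_in^{-1/2}a\Xi^2\ln n$. As $\varphi=\lm^{-1}K^{-1}(\Delta h-\tilde f)$, it follows from \eqref{best} that
\[
|\varphi_i|\lesssim\eta'b_i,\qquad\eta'=n^{73\alpha-1/2}.
\]
Finally, $K(Th)=(\varphi+bh)/T$ and $b\lesssim T$. Hence \eqref{Kinv} gives $|h_i|\lesssim\eta'+n^{-1/2}|h|\lesssim\eta'$, and so $|K(Th)|_\infty\lesssim\eta'$. Consecutive differences of $Th$ are then $\lesssim n\eta'$, whence $R_i|h_{i+1}-h_i|\lesssim n\eta'$. Since $\eta'=o(\eta)$, \eqref{bg2} follows. $\square$

\medskip

We look for a solution of the form $u=\ln T+z$, where $z=z^*+\zeta$ and $\zeta\in W^{1,2}(\Omega;\mathbb R^n)$. Write
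\[
y=\re^z-\one,\qquad\psi=y-z\ge0,\qquad Y=y-h,
\]
and define
\begin{align}
P&=\tfrac12Q(y)-b\cdot\psi-\varphi\cdot z+\tfrac12h\cdot Lh\nonumber\\
&=\tfrac12Y\cdot LY-b\cdot\big(\psi-\tfrac12y^2\big)+\varphi\cdot\psi.\label{P}
\end{align}
Since $F(T)=b$, the first expression gives $\partial P/\partial z=b-F(T\re^z)-\varphi$. By \eqref{bg1}, system \eqref{sys} is therefore the Euler--Lagrange system of
\begin{equation}
I(\zeta)=\sum_DI_D(\zeta),\qquad I_D(\zeta)=\int_D\Big(\frac1{2\lm}|\nabla(\zeta-g^\perp)|_*^2+P\Big)\ud x .
\end{equation}
The Moser--Trudinger inequality \cite{Au} shows that $I$ is of class $C^1$ and weakly lower semicontinuous.

Let $Y^*$ be the value of $Y$ at $\zeta=0$. Outside $\mathcal O$ we have $Y^*=g+(\re^H-\one-H)$, so $\|Y^*\|\le\|g\|+2\eta\|H\|$. On $\mathcal O$ we have $\|Y^*\|^2\lesssim n^5$. Hence
\begin{equation}\label{Ystar}
\int_D\|Y^*\|^2\ud x\lesssim\Lambda .
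\end{equation}
Outside $\mathcal O$ we also have $Y-Y^*=\re^H(\re^\zeta-\one)$. By \eqref{bg2}, multiplication by $\re^{\pm H}$ is bounded for $\|\cdot\|$, so
\begin{equation}\label{equiv}
\|\re^\zeta-\one\|\asymp\|Y-Y^*\|\quad\text{on }\Omega\setminus\mathcal O .
\end{equation}

\subsection{Constrained minimization}

The functional $I$ is not bounded from below. We minimize it over
\begin{equation}
\mathcal A=\Big\{\zeta\in W^{1,2}(\Omega;\mathbb R^n)\ \Big|\ \int_D\min\{1,|\zeta|_\infty^2\}\,\ud x\le n^{-\alpha}\ \text{for every cell }D\Big\},
\end{equation}
and we measure local energy by
\[
E_D(\zeta)=\int_D\big(\lm^{-1}|\nabla\zeta|_*^2+\|Y\|^2\big)\,\ud x .
\]

\begin{lemma}\label{lem3}
For every $\zeta\in\mathcal A$ and every cell $D$,
\begin{gather}
\Big(\int_D|\zeta|_*^4\,\ud x\Big)^{1/2}\lesssim(1+\lm)(E_D+\Lambda),\label{sob}\\
cE_D-C\Lambda\le I_D\le C(E_D+\Lambda).\label{two}
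\end{gather}
\end{lemma}

\noindent{\bf Proof.} Put $\vep'=\vep/(1+\vep)\le1-\vartheta$ and $\kappa=\vep'/64$. Let $D'$ be the set of points of $D$ that lie in $\mathcal O$ or at which $|\zeta|_\infty>\kappa/8$. The constraint gives $|D'|\lesssim n^{-\alpha}$. On $D\setminus D'$,
\[
|\zeta|_*\le n|\zeta|\lesssim\|\re^\zeta-\one\|\lesssim\|Y\|+\|Y^*\| .
\]
Since $|D\setminus D'|\ge\frac12$, the Sobolev--Poincar\'e inequality for the scalar function $|\zeta|_*$ and \eqref{Ystar} give \eqref{sob}.

We next estimate the terms $r_i=-b_i(\psi_i-\frac12y_i^2)+\varphi_i\psi_i$ in \eqref{P}. For $|y_i|\le\frac12$ we have $|\psi_i-\frac12y_i^2|\le|y_i|^3$ and $\psi_i\le y_i^2$. Also $|y_i|^3\le4\eta h_i^2+4|Y_i|^3$. For $|y_i|>\frac12$ we have $r_i\le\frac12b_iy_i^2\le2b_iY_i^2$. Thus always $r_i\lesssim b_i(Y_i^2+\eta h_i^2)$. Lemma \ref{lem1} and \eqref{bg3} now give the upper bound in \eqref{two}.

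For the lower bound, note that $\psi_i\le\frac12y_i^2$ when $y_i\ge0$, and $\psi_i\le|z_i|$ when $y_i<0$. Hence
\[
r_i\ge-b_i\big[(8\kappa+2\eta)Y_i^2+6\eta h_i^2\big]\ \text{ if }y_i\ge-\kappa,\qquad r_i\ge-2b_i|z_i|\ \text{ if }y_i<-\kappa .
\]
Let $\chi$ equal $1$ on $(-\infty,-\kappa/2]$, equal $0$ on $[-\kappa/4,\infty)$, and be affine in between. Then $\chi(Y_i)=1$ where $y_i<-\kappa$, and $z_i<0$ where $\chi(Y_i)\neq0$. Moreover $\chi(Y)=0$ on $D\setminus D'$. By Lemma \ref{lem1},
\begin{equation}\label{Plow}
P\ge\tfrac14\vep'Q(Y)-6\eta Q(h)+2\,b\chi(Y)\cdot(z^*+\zeta).
\end{equation}

It remains to bound the last term, which is responsible for $I$ being unbounded below. Since $\chi(Y_i)\lesssim Y_i^2$ and $b_i\lesssim n^2$,
\[
\int_D|b\chi(Y)\cdot z^*|\,\ud x\lesssim\eta E_D+1 .
\]
For the part containing $\zeta$ we use the duality between $|\cdot|_K$ and $|\cdot|_*$, which loses no power of $n$. Lemma \ref{lem1}, H\"older's inequality and \eqref{sob} give
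\begin{align*}
\int_D|b\chi(Y)\cdot\zeta|\,\ud x&\lesssim\frac\nu\lm\int_{D'}\|Y\|\,|\zeta|_*\,\ud x\\
&\lesssim\frac{\nu\sqrt{1+\lm}}\lm\,|D'|^{1/4}(E_D+\Lambda)\lesssim n^{-\alpha/4}(E_D+\Lambda),
\end{align*}
because $\lm\gtrsim\nu$ and $\nu\le1$. Inserting these bounds in \eqref{Plow} and using \eqref{bg3}, we obtain the lower bound in \eqref{two}. $\square$

\medskip

The set $\mathcal A$ contains $0$ and is weakly closed. By Lemma \ref{lem3}, minimizing sequences are bounded in $W^{1,2}(\Omega)$. Therefore $I$ attains its minimum over $\mathcal A$.

\subsection{Interior minimizer}

Comparison with $\zeta=0$ bounds the average of $E_D$ over the cells, but we need a bound in every cell. Multiplying $\zeta$ by a cutoff function does not suffice, since this may greatly increase $\|Y\|$ where $\zeta$ is very negative. We use instead the flow $\Phi_\tau$ on $\mathbb R^n$ defined by
\begin{equation}\label{flow}
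\frac{\ud\Phi}{\ud\tau}=-K\big(R(\re^\Phi-\one)\big),\qquad\Phi_0(\zeta)=\zeta .
\end{equation}
In rank one this is the first-order equation of a Chern--Simons domain wall; compare \cite{KLL}. In general it is the gradient flow of the convex function $\Psi(\zeta)=R\cdot(\re^\zeta-\one-\zeta)$ for the norm $|\cdot|_*$. Parts (a) and (b) below are classical for such flows \cite{Bz}.

\begin{lemma}\label{lem4}
For $\tau>0$ we have $\Phi_\tau(0)=0$, and:

{\rm (a)} $|\Phi_\tau(\zeta)-\Phi_\tau(\zeta')|_*\le|\zeta-\zeta'|_*$;

{\rm (b)} $|\partial_\tau\Phi_\tau(\zeta)|_*\asymp\|\re^{\Phi_\tau(\zeta)}-\one\|\lesssim\min\{\|\re^\zeta-\one\|,\ |\zeta|_*/\tau\}$;

{\rm (c)} $|\Phi_\tau(\zeta)|_\infty\le|\zeta|_\infty$, and $\re^{\Phi_\tau(\zeta)}\le(1-\re^{-\tau})^{-1}\one$.
\end{lemma}

\noindent{\bf Proof.} Monotonicity of $\nabla\Psi$ gives (a), and shows that the speed $|\partial_\tau\Phi|_*=|R(\re^\Phi-\one)|_K$ is nonincreasing. Since $\Psi(\Phi)\le\Phi\cdot\nabla\Psi(\Phi)$, the quantity
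\[
\tau^2|\partial_\tau\Phi|_*^2+2\tau\Psi(\Phi)+|\Phi|_*^2
\]
is nonincreasing too. With Lemma \ref{lem1}, this proves (b). Since $KR=\one$, the components satisfy
\[
\partial_\tau\Phi_i=1-\re^{\Phi_i}-\sum_{j=i\pm1}R_j\big(\re^{\Phi_i}-\re^{\Phi_j}\big).
\]
So $\max_i\Phi_i$ is a subsolution, and $\min_i\Phi_i$ a supersolution, of $x'=1-\re^x$. This proves (c). $\square$

\begin{lemma}\label{lem5}
A minimizer $\zeta$ of $I$ over $\mathcal A$ satisfies $E_D(\zeta)\lesssim\Lambda$ for every cell $D$.
\end{lemma}

\noindent{\bf Proof.} If $q=1$, this follows from $I(\zeta)\le I(0)$, \eqref{Ystar} and \eqref{two}. Let $q\ge2$, so that $\lm\gtrsim1$. Fix $x_0\in\Omega$, and let $B_r$ be the metric ball of radius $r\ge1$ about $x_0$ in the torus. Let $S(r)$ be the sum of $E_D(\zeta)$ over the cells that meet $B_r$, and let $\ell$ be the diameter of a cell.

Consider the union of the open discs of radius $n^{-2}$ about the vortex points. Its components have diameter less than $1$, because a unit ball contains $\lesssim n$ vortex points. Let $A$ be the union of $B_{r+\ell+2}$ with the components that meet it. Then $A\subset B_{r'}$, where $r'=r+\ell+3$. Put $d(x)=\mathrm{dist}(x,\Omega\setminus A)$, with $d=\infty$ if $A=\Omega$. At each point of $\mathcal O$, either $d=0$ or $d\ge\frac12n^{-2}$. Define
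\[
\tau=\sqrt\lm\,\min\{1,d\},\qquad\theta=\min\{1,(2-d)_+\},\qquad\hat\zeta=\Phi_\tau(\theta\zeta).
\]
Then $\hat\zeta=\zeta$ outside $A$, and $\hat\zeta=0$ on every cell that meets $B_r$.

We claim that
\begin{equation}\label{comp}
E_D(\hat\zeta)\lesssim E_D(\zeta)+\Lambda\quad\text{for every cell }D .
\end{equation}
Let $\hat Y$ correspond to $\hat\zeta$. By Lemma \ref{lem4}(a),(b) and the chain rule, on $A$ we have
\[
\lm^{-1}|\nabla\hat\zeta|_*^2\lesssim\lm^{-1}|\nabla\zeta|_*^2+\lm^{-1}|\zeta|_*^2+\|\re^{\hat\zeta}-\one\|^2 .
\]
On $A\setminus\mathcal O$, at each point either $\theta=1$ or $\tau=\sqrt\lm$. Lemma \ref{lem4}(b) and \eqref{equiv} therefore give
\[
\|\re^{\hat\zeta}-\one\|^2+\|\hat Y\|^2\lesssim\|Y\|^2+\|Y^*\|^2+\lm^{-1}|\zeta|_*^2 .
\]
On $A\cap\mathcal O$ we have $\tau\gtrsim n^{-2}$, so $\re^{\hat\zeta_i}\lesssim n^2$ by Lemma \ref{lem4}(c). There the left side of the last inequality is $\lesssim n^9$, and $|\mathcal O\cap D|\lesssim n^{-9}$. Now \eqref{comp} follows from \eqref{Ystar}, \eqref{sob} and $\lm\gtrsim1$.

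In particular $\hat\zeta\in W^{1,2}(\Omega)$. Since $|\hat\zeta|_\infty\le|\zeta|_\infty$ pointwise, $\hat\zeta\in\mathcal A$. We sum \eqref{two} over the $\lesssim r^2$ cells that meet $B_{r'}$ and use $I(\zeta)\le I(\hat\zeta)$. By \eqref{comp} and \eqref{Ystar},
\[
S(r')\le C\big(S(r')-S(r)\big)+Cr^2\Lambda
\]
with $C>1$. Hence $S(r)\le(1-C^{-1})S(r+\ell+3)+r^2\Lambda$. The function $S$ is bounded, so iteration, as in Widman's hole-filling argument \cite{Wi}, gives $S(1)\lesssim\Lambda$. Since $x_0$ is arbitrary, the lemma follows. $\square$

\subsection{Solution to the original system}

Let $\zeta$ be a minimizer. We have $\min\{1,|x|\}\le2|\re^x-1|$ for all real $x$. By Lemma \ref{lem5}, \eqref{Ystar} and \eqref{equiv}, each cell satisfies
\[
\int_D\min\{1,|\zeta|_\infty^2\}\,\ud x\lesssim|\mathcal O\cap D|+n^{-2}\Lambda\lesssim n^{-2\alpha}\ln n .
\]
For $n\ge n_0$ all the constraints are thus strict, and $\zeta$ is a critical point of $I$. Therefore $u=\ln T+z^*+\zeta$ solves \eqref{sys}, and by elliptic regularity it is smooth away from the vortex points. No constant depends on $\lm\ge(1+\vep)\lm_*$ or on the vortex numbers, so Theorem \ref{th2}(ii) follows.

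Finally, $\re^{u_i}/T_i-1=Y_i+h_i$, and
\[
\int_D(Y_i+h_i)^2\ud x\lesssim n^{-2}\Lambda+\eta^2\lesssim n^{-\alpha}.
\]
Averaging over the cells gives part (iii). The proof of Theorem \ref{th2} is complete.

\subsection{Equal vortex numbers}

Let $N=m\one$. Then \eqref{bulk} holds with $c_0=1/6$, and $\lm_*=\lm_0=16\pi m/|\Omega|$. Since $b=\lm_*R/(4\lm)$, the iterates $M^j(R)$ are multiples of $R$. Their limit is $xR$, where $x$ is the larger root of $x(1-x)=\lm_*/(4\lm)$. This proves Theorem \ref{th3}(i).

For part (ii) we keep $\Omega$ at its original size. Put $V=U-R/2$. Integrating \eqref{sumF} with $t=U$ gives
\begin{equation}\label{Vsmall}
\frac1{|\Omega|}\int_\Omega|V|_K^2\,\ud x=\frac14\Big(1-\frac{\lm_*}\lm\Big)\one\cdot R=o(n^3).
\end{equation}
Fix a function $\theta\in C_c^\infty(0,1)$, and denote also by $\theta$ the vector with components $\theta(i/(n+1))$. Set $a=K\theta$ and $Z=n^{-1}\theta\cdot\ln(2U/R)$. Constants may now depend on $\theta$. Then $|a_i|\lesssim n^{-2}$, $|a_{i+1}-a_i|\lesssim n^{-3}$ and $|V|_\infty\le\sqrt n\,|V|_K$. From
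\[
F(U)-\tfrac14R=\tfrac12V-\tfrac12R\,KV-V\,KV
\]
we obtain
\begin{align*}
n^{-1}\big|a\cdot(F(U)-\tfrac14R)\big|&\le n^{-1}\big(|a\cdot V|+|aR|_K|V|_K+|aV|_K|V|_K\big)\\
&\lesssim n^{-3/2}|V|_K+n^{-3}|V|_K^2 .
\end{align*}
By \eqref{Vsmall}, this tends to $0$ in $L^1(\Omega)$. Also $a\cdot R=\theta\cdot\one$, so $n^{-1}a\cdot(b-\frac14R)\to0$. The equation then gives
\[
\Delta Z=4\pi n^{-1}\theta\cdot\mu+o(1)\quad\text{in total variation}.
\]
The right side is a bounded sequence of measures, so $Z$ minus its mean is precompact in $L^1(\Omega)$.

On the support of $\theta$ we have $|2U_i/R_i-1|\lesssim n^{-3/2}|V|_K$, so $Z\to0$ in measure. Every limit of $Z$ minus its mean is therefore constant, and hence zero. Thus $n^{-1}\theta\cdot\mu\to0$ in distributions for every $\theta$, which is the asserted equidistribution. The proof of Theorem \ref{th3} is complete.

\section{Concluding remarks}

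Theorem \ref{th1} contains the rank two necessary condition of \cite{HT1}. Indeed, $F_i(t)\le2t_i(R_i-t_i)\le R_i^2/2$ for $0<t\le R$, so $\lm_*\ge8\pi\sigma_i/(R_i^2|\Omega|)$ for each $i$.

Theorem \ref{th3} shows that the threshold depends on the positions of the vortices. If all components have the same $m$ vortex points, then by part (ii) there is $c>0$ such that no solution exists for $\lm\le(1+c)\lm_*$ and all large $n$. With the same vortex numbers and random points, solutions exist with high probability for all $\lm\ge(1+o(1))\lm_*$.

Our sufficient condition is asymptotic in the rank, and the value of $n_0$ given by the proof is very large. We do not determine what happens for $\lm_*<\lm<(1+\vep)\lm_*$, nor whether at a fixed rank the set of admissible couplings is a half-line, as it is when $n=1$. It would be of interest to remove \eqref{bulk}, and to decide whether the equidistribution in Theorem \ref{th3}(ii) can replace \eqref{wd} as a sufficient condition.

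\end{document}
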